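\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathcal{T}}
\def\r{\mathbf{r}}
\def\c{\mathbf{c}}
\def\e{\mathbf{e}}
\def\s{\mathbf{s}}
\def\t{\mathbf{t}}
\def\w{\mathbf{w}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\balpha{\boldsymbol{\alpha}}
\def\bbeta{\boldsymbol{\beta}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[A short proof of the transference principle]{A short proof of the transference principle for random matrices with given margins}
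\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrices, margins, contingency tables, transference, relative entropy}
\subjclass[2010]{60B20, 60C05}

\begin{abstract}
The \textit{transference principle} of Lyu and Mukherjee compares an $m\times n$ matrix of i.i.d.\ entries, conditioned on its row and column sums, with a tilted matrix of independent entries. We give a short and self-contained proof. We draw the entries one at a time and spread each fluctuation over the cells not yet drawn. The relative entropy of this procedure is bounded by a harmonic sum. This one estimate replaces the Lorentzian polynomial bound, the polytope volume bound, and the discretization argument behind the original proof. It also extends the cost $\exp(O((m+n)\log(m+n)))$, which Lyu and Mukherjee obtained for counting and Lebesgue measures, to their general class of densities, with no restriction on the aspect ratio.
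\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper concerns a matrix of i.i.d.\ entries after its row and column sums have been observed. Fix a $\sigma$-finite Borel measure $\mu$ on $\R$ whose support has endpoints $-\infty\le A<B\le\infty$. For $\x\in\R^{m\times n}$, let $r(\x)$ and $c(\x)$ be the vectors of row and column sums, and call $\pi(\x):=(r(\x),c(\x))$ the \textit{margin} of $\x$. One row sum is redundant, so we regard a margin $\t=(\r,\c)$ as a point of $\R^{m+n-1}$. For $\rho\ge0$, put
\[
\T_\rho(\t):=\{\x\in\R^{m\times n}:\ \|r(\x)-\r\|_1\le\rho,\ \|c(\x)-\c\|_1\le\rho\}.
\]

Let $X$ be drawn from $\mu^{\otimes(m\times n)}$ conditioned on $\T_\rho(\t)$. The central result of Lyu and Mukherjee \cite{LM} is that an explicit matrix $Y$ with independent entries and expected margin $\t$ has the following property.
\begin{center}
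\textbf{Transference:}\quad\textit{Probabilities for $X$ exceed those for $Y$ by at most a controlled factor.}
\end{center}
This factor is the \textit{transference cost}. For $\rho=0$, the difficulty is to bound from below the probability, or the density, that $Y$ has margin exactly $\t$. In \cite{LM} this is done separately for counting measures, for Lebesgue measure, and for general densities. We treat all three by the following two steps.

\begin{description}[itemsep=0.15cm,leftmargin=0.55cm]
\item[1.] (\textit{Steering the core}) Set aside a \textit{frame} made of the last $O(\log(m+n))$ rows and columns. Draw the remaining entries in order, and after each draw adjust the means of the later cells so that the expected margin is still $\t$. The total adjustment at $(i,j)$ has variance $O(\frac1{m-i}+\frac1{n-j})$. Hence the relative entropy of the procedure is $O(n\log m+m\log n)$.
\item[2.] (\textit{Filling the frame}) The adjusted means in the frame stay in a compact subinterval of $(A,B)$. The frame can therefore complete the margin exactly, at the price of a constant factor per cell.
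\end{description}

\subsection{Exponential tilting and the conditional measures}

We use the setting of \cite{LM}. Let $\psi(\theta):=\log\int e^{\theta x}\mu(dx)$, and let $\Theta^\circ$ be the interior of $\{\psi<\infty\}$. For $\theta\in\Theta^\circ$, the probability measure $\mu_\theta(dx):=e^{\theta x-\psi(\theta)}\mu(dx)$ has mean $\psi'(\theta)$ and variance $\psi''(\theta)>0$. As in \cite[Def.~1.3]{LM}, we take $\psi'$ to be a bijection from $\Theta^\circ$ onto $(A,B)$, with inverse $\phi$.

Let $\balpha\in\R^m$ and $\bbeta\in\R^n$ satisfy $\theta_{ij}:=\balpha(i)+\bbeta(j)\in\Theta^\circ$ for all $i,j$. We write $Y\sim\mu_{\balpha\oplus\bbeta}$ if the entries $Y_{ij}\sim\mu_{\theta_{ij}}$ are independent. The log-density of $Y$ with respect to $\mu^{\otimes(m\times n)}$ is a function of the margin: for every real matrix $\x$ with $\pi(\x)=\t$,
\begin{equation}\label{eq:likelihood}
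\sum_{i,j}\big(\theta_{ij}x_{ij}-\psi(\theta_{ij})\big)=\langle\r,\balpha\rangle+\langle\c,\bbeta\rangle-\sum_{i,j}\psi(\theta_{ij})=:g^{\t}(\balpha,\bbeta).
\end{equation}
A maximizer $(\balpha,\bbeta)$ of $g^\t$ is an \textit{MLE} for $\t$. The gradient of $g^\t$ vanishes there, which means that the \textit{typical table} $Z=(z_{ij}):=\E[Y]$ has margin $\t$. For $\delta>0$, the margin $\t$ is \textit{$\delta$-tame} if it has an MLE and
\[
A_\delta:=\max(A+\delta,-1/\delta)\ \le\ z_{ij}\ \le\ \min(B-\delta,1/\delta)=:B_\delta\qquad\text{for all }i,j.
\]

If $\mu^{\otimes(m\times n)}(\T_\rho(\t))\in(0,\infty)$, let $\lambda_{\t,\rho}$ be the normalized restriction of $\mu^{\otimes(m\times n)}$ to $\T_\rho(\t)$. For exact conditioning, let $\nu:=\pi_\#\mu^{\otimes(m\times n)}$ and use the disintegration $\mu^{\otimes(m\times n)}=\int\lambda_\t\,\nu(d\t)$, where $\lambda_\t$ is a probability measure on $\T_0(\t)$. This determines $\lambda_\t$ for $\nu$-almost all $\t$. In \cite{LM}, $\lambda_\t$ also serves as the conditional law when $\T_\rho(\t)$ is null.

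Let $\overline\x$ denote the upper left $(m-1)\times(n-1)$ submatrix of $\x$. The map $\x\mapsto(\overline\x,\pi(\x))$ is a linear bijection that preserves volume and maps the integer lattice onto itself. We write its inverse as $(\overline\x,\t)\mapsto\Gamma_\t(\overline\x)$. Suppose that $\mu$ has a density $p$ with respect to $\zeta$, where $\zeta$ is counting measure on $\Z$ (the \textit{discrete case}) or Lebesgue measure on $\R$ (the \textit{continuous case}). Then $\nu$ has density
\begin{equation}\label{eq:f}
f(\t):=\int\prod_{i,j}p\big(\Gamma_\t(\overline\x)_{ij}\big)\,\zeta^{\otimes(m-1)\times(n-1)}(d\overline\x)
\end{equation}
with respect to $\zeta^{\otimes(m+n-1)}$. Whenever $0<f(\t)<\infty$, we use the version of $\lambda_\t$ under which $\overline X$ has density $f(\t)^{-1}\prod_{i,j}p(\Gamma_\t(\overline\x)_{ij})$.

\subsection{Transference principles}

The three theorems below cover the transference statements in \cite[Sec.~1.3]{LM}. The first two rest on a change of measure, and the third is the substantial one.

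\begin{theorem}[Weak transference]\label{thm:weak}
There are constants $C_1,C_2,C_3$ depending only on $\mu$ and $\delta$ with the following property. Let $\t$ be $\delta$-tame with MLE $(\balpha,\bbeta)$, and suppose $\mu^{\otimes(m\times n)}(\T_\rho(\t))\in(0,\infty)$. Let $X\sim\lambda_{\t,\rho}$ and $Y\sim\mu_{\balpha\oplus\bbeta}$. Then for every Borel set $\mathcal E$,
\begin{equation}\label{eq:weak}
\P(X\in\mathcal E)\le e^{C_1\rho}\,\P(Y\in\T_\rho(\t))^{-1}\,\P(Y\in\mathcal E).
\end{equation}
The factor $\P(Y\in\T_\rho(\t))^{-1}$ is at most $2$ if $\rho\ge C_2\sqrt{mn(m+n)}$. It is at most $e^{\rho}$ if $\rho\ge C_3(m+n)\log(m+n)$.
\end{theorem}

This is \cite[Thm.~1.10]{LM}, with the last sentence added.

\begin{theorem}[Strong transference]\label{thm:strong}
Let $X\sim\lambda_\t$ and $Y\sim\mu_{\balpha\oplus\bbeta}$. The following hold for all $\t$ outside a $\nu$-null set that does not depend on $(\balpha,\bbeta)$. In particular, $(\balpha,\bbeta)$ may be an MLE for $\t$.
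\begin{description}[itemsep=0.1cm,leftmargin=0.55cm]
\item[(i)] The conditional law of $Y$ given $\pi(Y)=\t$ is $\lambda_\t$.
\item[(ii)] Let $\nu_Y$ be the law of $\pi(Y)$, and let $\nu_{\overline\y}$ be its law given $\overline Y=\overline\y$. If the derivative $p_{\overline\y}=d\nu_{\overline\y}/d\nu_Y$ exists for almost all $\overline\y$, then it has a version such that, for all measurable $h\ge0$,
\begin{equation}\label{eq:strong}
\E[h(\overline X)]=\E\big[p_{\overline Y}(\t)\,h(\overline Y)\big]\le\Big(\sup_{\overline\y}p_{\overline\y}(\t)\Big)\,\E[h(\overline Y)].
\end{equation}
If $p_{\overline\y}(\t)$ is proportional to $q_{\overline\y}(\t)\ge0$ as a function of $\overline\y$, then $p_{\overline\y}(\t)=q_{\overline\y}(\t)/\E[q_{\overline Y}(\t)]$.
\item[(iii)] In the discrete and continuous cases the derivative exists. With $p^{ij}(x):=e^{\theta_{ij}x-\psi(\theta_{ij})}p(x)$, it is
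\begin{equation}\label{eq:density}
p_{\overline\y}(\t)=\frac{1}{e^{g^\t(\balpha,\bbeta)}f(\t)}\prod_{i=m\textup{ or }j=n}p^{ij}\big(\Gamma_\t(\overline\y)_{ij}\big),
\end{equation}
and \eqref{eq:strong} holds whenever $0<f(\t)<\infty$.
\end{description}
\end{theorem}

This contains \cite[Thm.~1.11 and Cor.~1.12]{LM}. The identity in \eqref{eq:strong} extends to bounded $h$ by linearity. The inequalities, here and in \cite{LM}, are meant for $h\ge0$.

\begin{theorem}[The cost of strong transference]\label{thm:main}
In the discrete or the continuous case, suppose that $\supp(\mu)=[A,B]\cap\supp(\zeta)$ and that the densities $e^{\theta x-\psi(\theta)}p(x)$, $\theta\in[\phi(A_\delta),\phi(B_\delta)]$, are bounded by a constant $M$. If $m\wedge n=2$ in the continuous case, suppose also that $\{p>0\}$ is open. Then there is $C=C(\mu,\delta)$ such that, for $\nu$-almost all $\delta$-tame $\t$ and all measurable $h\ge0$,
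\begin{equation}\label{eq:main}
\E[h(\overline X)]\le\exp\big(C(m+n)\log(m+n)\big)\,\E[h(\overline Y)].
\end{equation}
Here $X\sim\lambda_\t$, and $Y\sim\mu_{\balpha\oplus\bbeta}$ for an MLE $(\balpha,\bbeta)$ of $\t$.

In the discrete case, \eqref{eq:main} holds for every $\delta$-tame integer margin. In the continuous case, it holds for every $\delta$-tame margin if $p$ is bounded away from zero on compact subsets of $(A,B)$.
\end{theorem}

For counting measure on an integer interval and for Lebesgue measure on $\R_{\ge0}$, this is \cite[Thm.~1.13]{LM}. For general $p$ it strengthens \cite[Thm.~1.14]{LM}, which assumes $m\wedge n\ge(m\vee n)^\gamma$ and gives the larger cost
\[
\exp\big(C(m\sqrt n\log n+n\sqrt m\log m)\log mn\big).
\]
Openness of $\{p>0\}$ is not listed in that theorem, but its proof uses it for all $m,n$, through \cite[Cor.~1.12]{LM}. We need it only when $m\wedge n=2$, and there the conclusion is false without it (Example~\ref{ex:two}).

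\subsection{Organization of the paper}

Section~\ref{sec:background} describes earlier work and the origin of our tools. Section~\ref{sec:examples} has two examples on the sharpness of Theorem~\ref{thm:main}. The steering estimate is proved in Section~\ref{sec:steering}, and the three theorems in Section~\ref{sec:proofs}. The proofs use only textbook probability and measure theory. Section~\ref{sec:remarks} closes with two remarks.

\section{Background and discussions}\label{sec:background}

\subsection{Contingency tables and transportation polytopes}

The comparison of a uniform contingency table with independent entries, through the identity \eqref{eq:likelihood}, goes back to Barvinok \cite{Ba10} and to Barvinok and Hartigan \cite{BH}. It turns transference into a lower bound on $e^{g^\t(\balpha,\bbeta)}f(\t)$. For counting measures, $f(\t)$ is a number of contingency tables. Lower bounds for it were proved by Barvinok \cite{Ba09} using permanents, and by Br\"and\'en, Leake and Pak \cite{BLP} using Lorentzian polynomials. For Lebesgue measure, $f(\t)$ is the volume of a polytope, which Barvinok and Rudelson \cite{BR} estimated using log-concave densities. The proof of \cite[Thm.~1.13]{LM} quotes \cite{BLP} and \cite{BR}.

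There is recent work on particular measures. Leake and Mohammadi Yekta \cite{LMY} bound the number of lattice points in totally unimodular polytopes, by proving log-concavity along lines and applying Gurvits' capacity method. Mehrdad \cite{Me} derives a bound for $0$--$1$ matrices from Gurvits' theorem on stable polynomials. Duan, Lyu and Powell \cite{DLP} prove transference for Poisson entries with general means. Each of these works uses the special form of the weights. Our argument needs no log-concavity of $p$.

\subsection{Completing a matrix along its border}

The closest earlier argument is the proof of \cite[Thm.~1.14]{LM}, from which we take the idea of reserving the last rows and columns to correct the margin. There the other entries are drawn independently. Their row sums are then off by about $\sqrt n$, so the reserved part needs at least $n^{3/2}$ cells when $m=n$. The exponent $3/2$ also appears in the earlier bound of Chatterjee, Diaconis and Sly for graphs \cite[Lem.~6.2]{CDS}. Steering reduces the reserved part to $O(n\log n)$ cells. It also hands us a real completion with the right margin, so no block-by-block matching of sums is needed. Our proofs of \eqref{eq:weak} and Theorem~\ref{thm:strong} are condensed forms of those in \cite{LM}, included for completeness.

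\subsection{Adaptive tilting and relative entropy}

For a random walk conditioned on its endpoint, tilting each step toward the average that is still required is a known device; see Broniatowski and Ritov \cite{BRi} and Broniatowski and Caron \cite{BC}. Bounding a probability from below by the relative entropy of a controlled process is standard in large deviations \cite{DE}. The matrices along which we steer are products of Helmert contrasts, which appear in the partition of the $\chi^2$ statistic by Irwin \cite{Ir} and Lancaster \cite{La}. What we add is that these tools together handle all $m+n-1$ constraints at once. In the frame we use the classical rounding of a matrix with integer margins (see \cite{By}) and the familiar basis of adjacent $2\times2$ moves (see \cite{DKM}).

\section{Examples}\label{sec:examples}

\begin{example}[The order of the cost]
Let $\mu$ be counting measure on $\{0,1\}$, let $m=n$ be even, and let all row and column sums equal $n/2$. The entries of $Y$ are then fair coins. Let $h$ indicate that every row of its argument sums to $n/2$ or $n/2-1$. Then $\E[h(\overline X)]=1$, while
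\[
\E[h(\overline Y)]=\Big(2^{1-n}\tbinom{n}{n/2}\Big)^{n-1}\le(2/\sqrt n)^{n-1}.
\]
So for square matrices the order $n\log n$ in \eqref{eq:main} cannot be lowered.\hfill$\blacktriangle$
\end{example}

\begin{example}[Two rows and a rough density]\label{ex:two}
Split $(0,1)$ into Borel sets $S_1,S_2$, each of positive measure in every subinterval. Let $S:=S_1\cup(-S_2)$ and $p:=\mathbf 1_S$. Then $\supp(\mu)=[-1,1]$, the tilted densities are bounded, and $S\cap(-S)=\emptyset$. Take $m=2$ and any $n\ge2$. The zero margin has $Z=0$. By the inverse function theorem, all nearby margins are $\frac12$-tame, and every neighborhood of zero has positive $\nu$-measure.

Now $X_{11}\in S\cap(\c(1)-S)$ almost surely. As $\t\to0$, the Lebesgue measure of this set tends to zero, and so does the probability that it contains $Y_{11}$. Hence no uniform bound on the cost holds. The extra hypothesis for $m\wedge n=2$ therefore cannot be dropped.\hfill$\blacktriangle$
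\end{example}

\section{Proof of the steering estimate}\label{sec:steering}

In this section $\mu$ need not have a density. From now on, $C$ denotes a constant that depends only on $\mu$ and $\delta$ and may change between occurrences. Put $\eps:=\delta/3$ and
\[
I:=[A_\delta-\eps,B_\delta+\eps],\qquad J:=[A_\delta-2\eps,B_\delta+2\eps]\subset(A,B).
\]
There are $\Lambda,s_0>0$, depending only on $\mu$ and $\delta$, such that for $w,z\in I$, $T\sim\mu_{\phi(w)}$ and $|s|\le s_0$,
\begin{equation}\label{eq:taylor}
\E[(T-w)^2]\le\Lambda,\qquad\E[e^{s(T-w)}]\le e^{\Lambda s^2},\qquad D(\mu_{\phi(w)}\Vert\mu_{\phi(z)})\le\Lambda(w-z)^2,
\end{equation}
where $D$ is relative entropy. Indeed, let $\theta=\phi(w)$ and $R(s)=\psi(\theta+s)-\psi(\theta)-s\psi'(\theta)$. The three quantities equal $\psi''(\theta)$, $e^{R(s)}$ and $R(\phi(z)-\theta)$. Taylor's theorem gives \eqref{eq:taylor}, because $\psi''$ is bounded on $\phi(J)$ and $\phi$ is Lipschitz on $I$.

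Decrease $s_0$ so that $12\Lambda s_0\le\eps$, and set
\[
L:=\max\Big\{3,\ \Big\lceil\frac{2\log(4mn)}{s_0\eps}\Big\rceil\Big\}.
\]
The \textit{core} is $K:=[m-L]\times[n-L]$ if $m\wedge n\ge2L$, and $K:=\emptyset$ otherwise. The \textit{frame} $F$ consists of the remaining cells. In both cases
\begin{equation}\label{eq:size}
|F|\le2L(m+n)\le C(m+n)\log(m+n).
\end{equation}
An array indexed by a subset of the cells is regarded as a matrix that vanishes elsewhere. Thus
\[
G_\t:=\{\y\in\R^K:\ \pi(\y+\w)=\t\text{ for some }\w\in I^F\}
\]
is the closed set of cores that can be completed to margin $\t$ with entries from $I$.

\begin{prop}[Steering estimate]\label{prop:steer}
Let $\t$ be $\delta$-tame with MLE $(\balpha,\bbeta)$, and let $Y_K$ be the restriction of $Y\sim\mu_{\balpha\oplus\bbeta}$ to $K$. Then
\[
\P(Y_K\in G_\t)\ge\exp\big(-C(m+n)\log(m+n)\big).
\]
\end{prop}

\begin{proof}
If $K=\emptyset$, then $\w=Z$ is a completion and the probability is one. Assume $K\ne\emptyset$.

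\smallskip
\textbf{1. Directions that preserve the margin.} Let $\e_1,\e_2,\dots$ denote standard basis vectors. For $a=(k,\ell)\in K$, define the $m\times n$ matrix
\[
H^a:=\Big(\e_k-\frac{\e_{k+1}+\dots+\e_m}{m-k}\Big)\Big(\e_\ell-\frac{\e_{\ell+1}+\dots+\e_n}{n-\ell}\Big)^{\!\top}.
\]
It has zero margin, it equals $1$ at $a$, and it vanishes at all cells that precede $a$ in lexicographic order. Also $|H^a_b|\le1/L$ for every cell $b\ne a$.

For any cell $b=(i,j)$, put $\sigma_b^2:=\sum_{a\in K\setminus\{b\}}(H^a_b)^2$. Separating the terms with $\ell=j$, those with $k=i$, and the rest, we get $\sigma_b^2\le U_i+V_j+U_iV_j$. Here
\[
U_i:=\sum_{k<i,\ k\le m-L}\frac1{(m-k)^2}\le\frac{2}{L\vee(m-i+1)}\le1,
\]
and $V_j$ is the corresponding sum for columns. Since $U_iV_j\le(U_i+V_j)/2$,
\begin{equation}\label{eq:sigma}
\sigma_b^2\le\frac3{L\vee(m-i+1)}+\frac3{L\vee(n-j+1)}\le\frac6L.
\end{equation}

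\smallskip
\textbf{2. The steered matrix.} We construct random variables $Y'_a$ and $\xi_a$ for $a\in K$, in lexicographic order. The \textit{drift} at a cell $b\in K\cup F$ is
\[
\Delta_b:=\sum_{a\in K\setminus\{b\}}\xi_aH^a_b.
\]
For $b\in K$ it involves only earlier cells, so it is known when we reach $b$. Set $w_b:=z_b+\Delta_b\mathbf 1(|\Delta_b|\le\eps)\in I$, draw $Y'_b$ from $\mu_{\phi(w_b)}$, and let $\xi_b:=Y'_b-w_b$. The $\xi_b$ are martingale differences, and \eqref{eq:taylor} applies to each of them conditionally on the past.

The matrix $Z+\sum_{a\in K}\xi_aH^a$ has margin $\t$. Suppose that $|\Delta_b|\le\eps$ for all cells $b$. Then its entry at $b\in K$ is $z_b+\Delta_b+\xi_b=Y'_b$, and its entry at $b\in F$ is $z_b+\Delta_b\in I$. So $Y'\in G_\t$ on this event.

Since $|s_0LH^a_b|\le s_0$ for $a\ne b$, successive conditioning with \eqref{eq:taylor} and \eqref{eq:sigma} gives
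\[
\E\big[e^{\pm s_0L\Delta_b}\big]\le e^{\Lambda s_0^2L^2\sigma_b^2}\le e^{6\Lambda s_0^2L}\le e^{s_0\eps L/2}.
\]
By Markov's inequality, $\P(|\Delta_b|>\eps)\le2e^{-s_0\eps L/2}\le1/(2mn)$. A union bound yields $\P(Y'\in G_\t)\ge1/2$.

\smallskip
\textbf{3. The entropy of steering.} Let $Q$ and $P$ be the laws of $Y'$ and $Y_K$. Martingale differences are orthogonal, so $\E[\Delta_b^2]\le\Lambda\sigma_b^2$. The chain rule for relative entropy, together with \eqref{eq:taylor} and \eqref{eq:sigma}, gives
\[
D(Q\Vert P)=\sum_{b\in K}\E\big[D(\mu_{\phi(w_b)}\Vert\mu_{\phi(z_b)})\big]\le\Lambda\sum_{b\in K}\E[\Delta_b^2]\le3\Lambda^2\Big(n\sum_{i=1}^m\frac1i+m\sum_{j=1}^n\frac1j\Big).
\]
On the other hand, Jensen's inequality on $G_\t$ and on its complement gives
\[
D(Q\Vert P)\ge Q(G_\t)\log\frac{Q(G_\t)}{P(G_\t)}+Q(G_\t^c)\log\frac{Q(G_\t^c)}{P(G_\t^c)}\ge\frac12\log\frac1{P(G_\t)}-\log2.
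\]
The proposition follows from the last two displays.
\end{proof}

\section{Proof of the transference principles}\label{sec:proofs}

\subsection{The weak transference principle}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:weak}}]
Shift a constant from $\balpha$ to $\bbeta$ so that $\balpha(1)=0$. By tameness, $\bbeta(j)=\theta_{1j}$ and $\balpha(i)=\theta_{i1}-\theta_{11}$ are bounded by $C$ in absolute value. By \eqref{eq:likelihood}, the density of $Y$ with respect to $\mu^{\otimes(m\times n)}$ then varies over $\T_\rho(\t)$ by a factor of at most $e^{C_1\rho}$. Hence $\P(X\in\mathcal E)\le e^{C_1\rho}\,\P(Y\in\mathcal E\mid Y\in\T_\rho(\t))$, which implies \eqref{eq:weak}.

The entries of $Y$ are independent with variances at most $\Lambda$, so
\[
\E\big[\|r(Y)-\r\|_1+\|c(Y)-\c\|_1\big]\le m\sqrt{\Lambda n}+n\sqrt{\Lambda m}\le\sqrt{2\Lambda mn(m+n)}.
\]
Markov's inequality gives the second assertion with $C_2=\sqrt{8\Lambda}$.

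Finally, suppose $Y_K\in G_\t$. Comparing $Y$ with a completion of $Y_K$ shows that both margin errors are at most $\sum_{b\in F}(|Y_b|+\max_{x\in I}|x|)$. This sum is independent of $Y_K$ and has mean at most $C|F|$. So $\P(Y\in\T_\rho(\t))\ge\frac12\P(Y_K\in G_\t)$ for $\rho\ge2C|F|$. Proposition~\ref{prop:steer} and \eqref{eq:size} give the last assertion.
\end{proof}

\subsection{The strong transference principles}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:strong}}]
Fix $\theta_0\in\Theta^\circ$, and let $(\lambda_\t)$ be a regular conditional law of $P_0:=\mu_{\theta_0}^{\otimes(m\times n)}$ given $\pi$. For each positive measurable function $\omega$ of the margin,
\[
(\omega\circ\pi)\,P_0=\int\lambda_\t\,\omega(\t)\,\pi_\#P_0(d\t).
\]
By \eqref{eq:likelihood}, $\mu^{\otimes(m\times n)}$ and all the $\mu_{\balpha\oplus\bbeta}$ have this form. So one kernel disintegrates all of them, and $\nu$ is $\sigma$-finite and equivalent to $\nu_Y$. This proves \textbf{(i)}.

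For \textbf{(ii)}, let $\overline\lambda_\t$ and $\overline P$ be the laws of $\overline X$ and $\overline Y$. Note that $\overline P$ is equivalent to $\overline\mu:=\mu^{\otimes(m-1)\times(n-1)}$. By \textbf{(i)}, the law of $(\overline Y,\pi(Y))$ is
\begin{equation}\label{eq:bayes}
\overline\lambda_\t(d\overline\y)\,\nu_Y(d\t)=\nu_{\overline\y}(d\t)\,\overline P(d\overline\y).
\end{equation}
The hypothesis thus says that $\overline\lambda_\t(d\overline\y)\,\nu(d\t)$ has a density $\varphi(\overline\y,\t)$ with respect to $\overline\mu\otimes\nu$. Then $\overline\lambda_\t=\varphi(\cdot,\t)\,\overline\mu$ outside a $\nu$-null set, which does not involve $(\balpha,\bbeta)$. Put $p_{\overline\y}(\t):=\varphi(\overline\y,\t)\,(d\overline\mu/d\overline P)(\overline\y)$. Then $\overline\lambda_\t(d\overline\y)=p_{\overline\y}(\t)\,\overline P(d\overline\y)$, which gives \eqref{eq:strong}. By \eqref{eq:bayes}, $p_{\overline\y}$ is a version of $d\nu_{\overline\y}/d\nu_Y$. Taking $h=1$ identifies the constant of proportionality.

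For \textbf{(iii)}, \eqref{eq:likelihood} shows that $\overline X$ has density $\prod_{i,j}p^{ij}(\Gamma_\t(\overline\y)_{ij})\big/\big(e^{g^\t(\balpha,\bbeta)}f(\t)\big)$. The factors with $i<m$ and $j<n$ form the density of $\overline Y$, and what remains is \eqref{eq:density}.
\end{proof}

It remains to fill the frame. The next lemma compares a rough density with a uniform one on a block of fixed size. It is not needed in the discrete case, nor when $\inf_Jp>0$.

\begin{lemma}\label{lem:block}
In the continuous case, suppose $\supp(\mu)=[A,B]\cap\R$. Let $k,\ell\ge3$, or let $k,\ell\ge2$ and $\{p>0\}$ be open. Then there is $\kappa=\kappa(\mu,\delta,k,\ell)>0$ such that
\[
\pi_\#\mu^{\otimes(k\times\ell)}\ge\kappa\,\pi_\#(\Leb|_J)^{\otimes(k\times\ell)}.
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:f} with $(m,n)=(k,\ell)$. Each entry of $\Gamma_\t(\overline\y)$ is a nonconstant affine function of $\overline\y$, and changing $\t$ shifts it by a constant. Also $p\in L^1_{\rm loc}$, where translation is continuous. So every sequence of margins converging to $\t$ has a subsequence along which the integrand in \eqref{eq:f} converges almost everywhere to that for $\t$. By Fatou's lemma, $f$ is lower semicontinuous. The measure $\pi_\#(\Leb|_J)^{\otimes(k\times\ell)}$ has a bounded density supported on the compact set $\pi(J^{k\times\ell})$. It therefore suffices to show that $f(\t)>0$ for each $\t$ in this set. In other words, we must show that the $k\ell$ sets
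\[
\Omega_b:=\{\overline\y:\ p(\Gamma_\t(\overline\y)_b)>0\}
\]
have an intersection of positive measure.

If $\{p>0\}$ is open, then each $\Omega_b$ is open, and is dense in the nonempty open set $\{\overline\y:\Gamma_\t(\overline\y)\in(A,B)^{k\times\ell}\}$. The claim follows in this case.

Now let $k,\ell\ge3$, and let $S\subseteq(A,B)$ be the set of Lebesgue density points of $\{p>0\}$. It is dense in $(A,B)$ and has density one at each of its points. Among the $\x\in(A,B)^{k\times\ell}$ with margin $\t$, choose one for which $E:=\{b:x_b\in S\}$ is largest. If $E$ contains every cell, then $\overline\x$ is a density point of every $\Omega_b$, and we are done.

Suppose instead that $a\notin E$. Each cell $b\ne a$ lies in a $2\times2$ submatrix that avoids $a$. A generic combination of the alternating $\pm1$ patterns on these submatrices is a matrix $v$ with zero margin, $v_a=0$, and $v_b\ne0$ for all $b\ne a$. Let $u$ have zero margin and $u_a=1$. Choose $\eta>0$ so that $\x+\sigma u+\tau v\in(A,B)^{k\times\ell}$ for $|\sigma|,|\tau|\le\eta$. The function
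\[
\sigma\mapsto\Leb\{\tau\in[-\eta,\eta]:\ x_b+\sigma u_b+\tau v_b\in S\text{ for all }b\in E\}
\]
is positive at $0$, since these $x_b$ are density points of $S$. It is continuous, again by continuity of translation. As $S$ is dense, it is positive at some $\sigma\in[-\eta,\eta]$ with $x_a+\sigma\in S$. For a suitable $\tau$, the entries of $\x+\sigma u+\tau v$ on $E\cup\{a\}$ then lie in $S$. This contradicts the choice of $\x$.
\end{proof}

The frame contains the last row and column. Let $\overline F$ be the set of its other cells. As in \eqref{eq:f}, the measure $\pi_\#\mu^{\otimes F}$ has density
\[
f_F(\s):=\int\prod_{b\in F}p\big(\Gamma_\s(\overline\x)_b\big)\,\zeta^{\otimes\overline F}(d\overline\x).
\]

\begin{lemma}[Filling the frame]\label{lem:frame}
Assume $m,n\ge2$ and the hypotheses of Theorem~\ref{thm:main}. Then $f_F(\s)\ge e^{-C|F|}$ for $\zeta^{\otimes(m+n-1)}$-almost all $\s\in\pi(I^F)$. In the continuous case with $\inf_Jp>0$, this holds for all $\s\in\pi(I^F)$.
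\end{lemma}

\begin{proof}
Write $\s=\pi(\w)$ with $\w\in I^F$.

In the discrete case, we may assume that $\s$ is integral. Let $\x$ be a vertex of the nonempty polytope $\{\x\in\R^F:\pi(\x)=\s,\ \lfloor\w\rfloor\le\x\le\lceil\w\rceil\}$. No row or column of $\x$ has exactly one non-integer entry. So if such entries exist, they contain a cycle in the bipartite graph of rows and columns. We could then perturb $\x$ in both directions, with alternating signs along the cycle, which is impossible at a vertex. Thus $\x$ is integral. Its entries on $F$ lie in a finite subset of $[A,B]\cap\Z$ determined by $I$, on which $p>0$. Hence $f_F(\s)\ge\prod_{b\in F}p(x_b)\ge e^{-C|F|}$.

In the continuous case, consider the matrices
\[
\w+\sum_{(i,j)\in\overline F}\tau_{ij}\,(\e_i-\e_{i+1})(\e_j-\e_{j+1})^\top,\qquad|\tau_{ij}|\le\eps/4.
\]
They are supported on $F$ and have margin $\s$. Their entries on $F$ lie in $J$, since each cell meets at most four terms of the sum. The map from $(\tau_{ij})$ to the entries on $\overline F$ is triangular with unit diagonal, so it preserves volume. Therefore
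\begin{equation}\label{eq:volume}
\Leb\{\overline\x\in\R^{\overline F}:\ \Gamma_\s(\overline\x)\in J^F\}\ge(\eps/2)^{|\overline F|}.
\end{equation}
This proves the lemma if $\inf_Jp>0$.

For general $p$, note that $F$ is either the whole matrix or a disjoint union of two rectangles with sides at least $L\ge3$. Cut it into blocks with sides in $\{3,4,5\}$, leaving a side of length $2$ uncut if $m\wedge n=2$. The margin of the frame is the sum of the margins of the blocks, and inequalities between measures are preserved under convolution. So Lemma~\ref{lem:block} gives
\[
\pi_\#\mu^{\otimes F}\ge e^{-C|F|}\,\pi_\#(\Leb|_J)^{\otimes F}.
\]
The density of $\pi_\#(\Leb|_J)^{\otimes F}$ at $\s$ is the left side of \eqref{eq:volume}. Comparing densities finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $m\wedge n=1$, then $\overline X$ is empty and there is nothing to prove. Let $m,n\ge2$. The product in \eqref{eq:density} is at most $M^{m+n-1}$. Its expectation at $\overline\y=\overline Y$ is $e^{g^\t(\balpha,\bbeta)}f(\t)$, so $f(\t)<\infty$. By Theorem~\ref{thm:strong}\,\textbf{(iii)}, it suffices to prove
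\begin{equation}\label{eq:lower}
e^{g^\t(\balpha,\bbeta)}f(\t)\ge\exp\big(-C(m+n)\log(m+n)\big).
\end{equation}

Integrating over the frame first in \eqref{eq:f}, and then applying Lemma~\ref{lem:frame}, we get
\begin{equation}\label{eq:split}
f(\t)=\int f_F(\t-\pi(\y))\,\mu^{\otimes K}(d\y)\ge e^{-C|F|}\mu^{\otimes K}(G_\t).
\end{equation}
This is valid for every integral $\t$ in the discrete case, and for every $\t$ in the continuous case with $\inf_Jp>0$. Otherwise, Lemma~\ref{lem:frame} has an exceptional null set $N$, which does not depend on $\t$. By Fubini's theorem, Lebesgue-almost every $\t$ satisfies $\t-\pi(\y)\notin N$ for $\mu^{\otimes K}$-almost all $\y$. So \eqref{eq:split} holds for $\nu$-almost all $\t$.

For $\y\in G_\t$, apply \eqref{eq:likelihood} to a completion $\y+\w$ with $\w\in I^F$. Each cell of the frame contributes at least $-C$, so
\[
e^{g^\t(\balpha,\bbeta)}\ge e^{-C|F|}\prod_{b\in K}e^{\theta_by_b-\psi(\theta_b)}.
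\]
The product is the density of $Y_K$ with respect to $\mu^{\otimes K}$. Integrating over $G_\t$ and using \eqref{eq:split}, we obtain
\[
e^{g^\t(\balpha,\bbeta)}f(\t)\ge e^{-C|F|}\,\P(Y_K\in G_\t).
\]
Now \eqref{eq:lower} follows from Proposition~\ref{prop:steer} and \eqref{eq:size}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{Weighted counts and volumes.} Inequality \eqref{eq:lower} is a lower bound on the $p$-weighted number of contingency tables, or the $p$-weighted volume of the transportation polytope, for a tame margin. Its proof does not use the bound $M$ on the tilted densities.

\smallskip
\noindent\textbf{The role of tameness.} Our constants depend on $\delta$, as in the transference theorems of \cite{LM}. For their particular measures, the estimates of \cite{BR,BLP,LMY} have explicit constants and also cover margins that are not tame. We do not recover those features.

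\end{document}
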